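\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\red}{\mathrm{red}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Gn}{\mathbb{G}^n_{m,\mathcal{O}_K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}

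\title[Arithmetic likely intersections by counting]{Arithmetic likely intersections in powers of the multiplicative group by counting polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Arithmetic B\'ezout inequality, Hilbert function, multiplicative dependence, regular sequence.}
\subjclass{11G50, 13D40, 14G40.}

\begin{document}

\begin{abstract}
Using Arakelov theory, Campagna and Dill bounded the size of the intersection of a fixed arithmetic subvariety of a power of the multiplicative group with a varying flat subgroup scheme. We give a short proof of their theorem that needs only textbook commutative algebra and a count of polynomials with small degree and small coefficients. The proof keeps track of multiplicities, so it also establishes the Likely Intersection Bound that they conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

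If $N\in\mathbb{N}=\{1,2,\dots\}$ is not divisible by $6$, then the ring
\[
\mathbb{Z}[T]/(T^N-1,(T+1)^N-1)
\]
is finite. Its cardinality $b_N$ grows quickly:
\[
b_1=1,\quad b_2=3,\quad b_3=28,\quad b_4=375,\quad b_5=3751.
\]
Since $b_N$ is the absolute value of a resultant, it is easy to see that $\log b_N=O(N^2)$. The ring describes the intersection, inside $\mathbb{G}^2_{m,\mathbb{Z}}$, of the $2$-dimensional scheme $Y=X+1$ with the $N$-torsion. For a general subscheme and a general subgroup, the intersection may have components of many dimensions, and its size is no longer given by a resultant. We shall see that the analogous bound nevertheless follows from a simple count.

Such intersections were studied by Campagna and Dill \cite{CD}, who took as their model the bound of Bugeaud, Corvaja, and Zannier \cite{BCZ} for $\gcd(a^N-1,b^N-1)$. Let $K$ be a number field with ring of integers $\OK$. We call an irreducible closed subscheme $\cZ\subseteq\Gn$ \emph{vertical} if it lies over a maximal ideal $\fP$ of $\OK$. In this case, $N(\cZ)$ is the cardinality of $\mathbb{F}_\fP=\OK/\fP$ and $\deg(\cZ_\red)$ is the degree of the closure of $\cZ_\red$ in $\mathbb{P}^n_{\mathbb{F}_\fP}$. A flat subgroup scheme $\cH\subseteq\Gn$ is cut out by equations $X_1^{a_1}\cdots X_n^{a_n}=1$, and its \emph{complexity} $\cC(\cH)$ is the smallest possible bound for the $|a_i|$ in such a system. The main theorem of \cite{CD} reads as follows.

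\begin{thm}[{\cite[Theorem 1.1]{CD}}]\label{thm:CD}
Fix an integral closed subscheme $\cV\subseteq\Gn$ dominating $\Spec\OK$. There is a constant $C=C(n,K,\cV)$ such that every flat subgroup scheme $\cH\subseteq\Gn$ with $\dim\cH+\dim\cV\leq n+1$ satisfies
\[
\sum_{\cZ}\deg(\cZ_\red)\log N(\cZ)\leq C\,\cC(\cH)^{\dim\cV},
\]
where $\cZ$ ranges over the vertical irreducible components of $\cV\cap\cH$.
\end{thm}

The only earlier proof known to us is the one in \cite{CD}. It cuts $\cV$ by one hypersurface at a time and follows the degrees and heights of all the components, vertical or not, that appear on the way. It depends on the heights of cycles of Bost, Gillet, and Soul\'e, on their arithmetic B\'ezout theorem and their positivity theorem \cite[Theorems 4.2.3 and 5.2.3]{BGS}, and on a comparison with the heights of Philippon \cite{Phi}.

Our proof uses no heights of subvarieties, no intersection theory, and no elimination theory. The four standard facts about polynomial rings that it does use are listed in Section \ref{sec:prelim}. It also gives more. Let $\mult(\cZ)$ be the length of the local ring of $\cV\cap\cH$ at the generic point of $\cZ$.

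\begin{thm}[Theorem \ref{thm:main}]\label{thm:mainintro}
For $\cV$ as above, there is a constant $C=C(n,K,\cV)$ such that every flat subgroup scheme $\cH\subsetneq\Gn$ satisfies
\[
\sum_{\cZ}\mult(\cZ)\deg(\cZ_\red)\log N(\cZ)\leq C\,\cC(\cH)^{\dim\cV},
\]
where $\cZ$ ranges over the vertical irreducible components of $\cV\cap\cH$.
\end{thm}

This contains Theorem \ref{thm:CD}, because $\mult(\cZ)\geq1$ and because the dimension condition there forces $\cH\neq\Gn$. It also proves the Likely Intersection Bound \cite[Conjecture 1.3]{CD}, which Campagna and Dill obtained for $\dim\cV=1$ and for a family of examples in $\mathbb{G}^2_{m,\mathbb{Z}}$. We do not address their conjecture on unlikely intersections.

The idea, carried out in Section \ref{sec:count}, is that of expansion in base $u$. If $u$ is not a zero divisor, then the sums $x_0+x_1u+\cdots+x_ju^j$ are pairwise distinct when the digits $x_i$ run through elements that are distinct modulo $u$. If $u$ and the digits are small polynomials, then so are these sums. But small polynomials are easy to count, and so there cannot be many digits. This gives a B\'ezout inequality for complete intersections. In Section \ref{sec:LIB}, we reduce Theorem \ref{thm:mainintro} to that case by combining the equations of $\cV\cap\cH$ with indeterminate coefficients. We then recover, again with multiplicities, the bound of \cite[Theorem 1.2]{CD} for two multiplicative relations, which generalizes work of Barroero, Capuano, M\'erai, Ostafe, and Sha \cite{BCMOS}.

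Both steps adapt known ideas. Section \ref{sec:count} imitates the proof of B\'ezout's theorem by Hilbert functions \cite[Section I.7]{Har} and the proof that the Gelfand--Kirillov dimension drops modulo a regular element \cite[Chapter 3]{KL}, with logarithms of cardinalities in place of dimensions. A related dimension count underlies Wooley's elementary B\'ezout bound \cite{Woo}, see also \cite{BSVX}. Counting the restrictions of small sections is familiar from the theory of arithmetic restricted volumes, see Moriwaki \cite{Mor} and Ikoma \cite{Iko}. Over a field, the method of bounding multiplicities through a regular sequence of linear combinations of generators was used by Masser and W\"ustholz \cite{MW}, see also \cite[Theorem 32]{HHPS}. The device of indeterminate coefficients goes back to Kronecker; for its use in producing regular sequences, see \cite[Chapter 5]{Nor}.

\section{Preliminaries}\label{sec:prelim}

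\subsection{Commutative algebra}

Let $P$ be a polynomial ring in $D$ variables over $\OK$. The word ``height'' and the symbol $\hgt$ refer from now on to the Krull height of a prime ideal. A prime $\fq\subseteq P$ is \emph{vertical} if $\fP=\fq\cap\OK$ is non-zero. We then write $\deg\fq$ for the degree of the closure of $\Spec P/\fq$ in $\mathbb{P}^D_{\mathbb{F}_\fP}$, and we set
\[
w(\fq)=\deg\fq\cdot\log|\mathbb{F}_\fP|.
\]
If $\fq$ is a minimal prime of an ideal $J$, we set $\ell_\fq(J)=\length(P_\fq/JP_\fq)$. We use the following facts.

\begin{enumerate}
\item[(F1)] If a prime $\fq$ of height $c$ is minimal over $(u_1,\dots,u_c)$, then $u_1,\dots,u_c$ is a regular sequence in $P_\fq$. Indeed, $P_\fq$ is regular and hence Cohen--Macaulay \cite[Theorems 19.5, 17.8, and 17.4]{Mat}.
\item[(F2)] The generic point of an irreducible closed subset of $\mathbb{G}^D_{m,\OK}\subseteq\Spec P$ of dimension $k$ is a prime of height $D+1-k$. If $\fq\subseteq P$ is any prime, then $\dim P/\fq=D+1-\hgt\fq$. Both statements follow from \cite[Theorem 17.4]{Mat}, as all closed points of either scheme have height $D+1$.
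\item[(F3)] If $\fq$ is vertical and $\dim P/\fq=k$, then the image in $P/\fq$ of the polynomials of degree at most $t$ is an $\mathbb{F}_\fP$-vector space of dimension $(\deg\fq+o(1))\,t^k/k!$ as $t\to\infty$. This is the definition of the degree by the Hilbert polynomial.
\item[(F4)] Let $P'$ be obtained from $P$ by adjoining finitely many variables. For a prime $\fq\subseteq P$, the ideal $\fq P'$ is a prime of the same height \cite[Theorem 15.1]{Mat}. If $\fq$ is vertical, then $w(\fq P')=w(\fq)$, since a cone has the degree of its base. If $\fq$ is minimal over $J$, then $\fq P'$ is minimal over $JP'$ and $\ell_{\fq P'}(JP')=\ell_\fq(J)$, since a composition series remains one under the flat extension $P_\fq\to P'_{\fq P'}$.
\end{enumerate}

\subsection{Subgroup schemes and their complexity}

Subgroup schemes are always assumed closed. For a finite set $A\subseteq\mathbb{Z}^n$, let $\cH_A\subseteq\Gn$ be defined by the equations $X^a=1$ for $a\in A$, where $X^a=X_1^{a_1}\cdots X_n^{a_n}$. These are exactly the flat subgroup schemes. Indeed, the coordinate ring of $\cH_A$ is the group ring of $\mathbb{Z}^n/\langle A\rangle$, which is free over $\OK$. Conversely, every algebraic subgroup of $\mathbb{G}^n_{m,K}$ is the generic fiber of some $\cH_A$ \cite[Section 3.2]{BG}, and a flat closed subscheme is the schematic closure of its generic fiber.

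\begin{defn}
The \emph{complexity} $\cC(\cH)$ of a flat subgroup scheme $\cH\subseteq\Gn$ is the least integer $M\geq0$ such that $\cH=\cH_A$ for some $A\subseteq\{-M,\dots,M\}^n$.
\end{defn}

This is \cite[Definition 3.3]{CD}, where the elements of $A$ appear as the rows of matrices of endomorphisms. If $\cH\neq\Gn$, then $\cC(\cH)\geq1$.

\section{Counting small polynomials}\label{sec:count}

We keep the ring $P$ in $D$ variables. For $f\in P$ with coefficients $f_\alpha$, set $\|f\|=\max_\sigma\sum_\alpha|\sigma(f_\alpha)|$, where $\sigma$ ranges over the complex embeddings of $K$. For $t\in\mathbb{N}$, let
\[
B(t)=\{f\in P;\ \deg f\leq t,\ \|f\|\leq2^t\}.
\]
These finite sets increase with $t$ and exhaust $P$. As $\|\cdot\|$ is submultiplicative and subadditive, we have
\begin{equation}\label{eq:balls}
B(s)\cdot B(t)\subseteq B(s+t),\qquad B(t)+B(t)\subseteq B(t+1).
\end{equation}

\begin{defn}
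For a commutative $P$-algebra $R$, let $h_R(t)\geq0$ be the logarithm of the cardinality of the image of $B(t)$ in $R$. For an integer $k\geq0$, set
\[
e_k(R)=\liminf_{t\to\infty}\frac{h_R(t)}{t^k/k!}\in[0,\infty].
\]
\end{defn}

An element of $B(t)$ has $\binom{t+D}{D}$ coefficients. Each is an element of $\OK$ whose conjugates have absolute value at most $2^t$, which leaves $O(2^{t[K:\mathbb{Q}]})$ possibilities for it. Hence $h_R(t)\leq\binom{t+D}{D}(t[K:\mathbb{Q}]\log2+O(1))$, and so
\begin{equation}\label{eq:upper}
e_{D+1}(R)\leq(D+1)[K:\mathbb{Q}]\quad\text{for every }R.
\end{equation}

Next, let $\fq$ be a vertical prime over $\fP$ with $\dim P/\fq=k$, and fix representatives in $\OK$ for the elements of $\mathbb{F}_\fP$. A polynomial of degree at most $t$ with coefficients among these representatives has norm $O(t^D)$, so it lies in $B(t)$ once $t$ is large. For such $t$, the image of $B(t)$ in $P/\fq$ is therefore the whole vector space in (F3). This shows that
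\begin{equation}\label{eq:field}
e_k(\Frac(P/\fq))=w(\fq).
\end{equation}

The following lemma allows us to pass from \eqref{eq:field} to \eqref{eq:upper}.

\begin{lem}\label{lem:digits}
Let $R$ be a commutative $P$-algebra, let $f\in B(s)$, and let $k\geq0$.
\begin{enumerate}
\item We have $e_k(R)\geq e_k(R/fR)+e_k(R/\Ann_R f)$.
\item If $\Ann_R f=0$, then $e_k(R/fR)\leq(s+1)\,e_{k+1}(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in B(t)$ run through representatives for the image of $B(t)$ in $R/fR$, and let $y\in B(t)$ run through representatives for its image in $R/\Ann_R f$. The polynomials $x+fy$ lie in $B(t+s+1)$ by \eqref{eq:balls}. The image of $x+fy$ in $R$ determines $x$, by reduction modulo $f$. It then determines the image of $fy$, and hence $y$. Therefore
\begin{equation}\label{eq:step}
h_R(t+s+1)\geq h_{R/fR}(t)+h_{R/\Ann_R f}(t),
\end{equation}
which implies (1).

If $\Ann_R f=0$, then the last term of \eqref{eq:step} is $h_R(t)$, and iterating gives
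\[
h_R(t)\geq\sum_{1\leq j<t/(s+1)}h_{R/fR}\bigl(t-j(s+1)\bigr).
\]
For any real $\gamma<e_k(R/fR)$, we have $h_{R/fR}(\tau)\geq\gamma\tau^k/k!$ for all but finitely many $\tau\in\mathbb{N}$. Comparing the sum with an integral, we obtain
\[
h_R(t)\geq\Bigl(\frac{\gamma}{s+1}+o(1)\Bigr)\frac{t^{k+1}}{(k+1)!},
\]
and (2) follows.
\end{proof}

We deduce a B\'ezout inequality for vertical components of the expected codimension.

\begin{prop}\label{prop:ci}
Let $u_i\in B(s_i)$ for $i=1,\dots,c$, and let $Q$ be a set of vertical minimal primes of $(u_1,\dots,u_c)$, all of height $c$. Then
\[
\sum_{\fq\in Q}\ell_\fq(u_1,\dots,u_c)\,w(\fq)\leq(D+1)[K:\mathbb{Q}]\prod_{i=1}^c(s_i+1).
\]
\end{prop}

\begin{proof}
The set $Q$ is finite, and we may assume that it is not empty. By (F2), we have $\dim P/\fq=k:=D+1-c$ for all $\fq\in Q$. Let $L$ be the localization of $P$ at the complement of $\bigcup_{\fq\in Q}\fq$. By prime avoidance, its maximal ideals are the $\fq L$ with $\fq\in Q$.

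We first show, by induction on the length, that every Artinian quotient $R$ of $L$ satisfies
\begin{equation}\label{eq:artin}
\sum_{\fq\in Q}\length(R_\fq)\,w(\fq)\leq e_k(R).
\end{equation}
This is clear for $R=0$. Otherwise, choose a minimal non-zero ideal of $R$. After clearing a denominator, we can write it as $fR$ with $f\in P$. It is a simple $L$-module, so $R/\Ann_R f=L/\fq L=\Frac(P/\fq)$ for some $\fq\in Q$. Replacing $R$ by $R/fR$ lowers the left-hand side of \eqref{eq:artin} by exactly $w(\fq)$, while $e_k(R)\geq e_k(R/fR)+w(\fq)$ by Lemma \ref{lem:digits}~(1) and \eqref{eq:field}. This proves \eqref{eq:artin}.

Now set $R_i=L/(u_1,\dots,u_i)L$. The ring $R_c$ is Artinian, since each of its maximal ideals is a minimal prime. By (F1), multiplication by $u_i$ on $R_{i-1}$ is injective after localizing at any maximal ideal, so it is injective. Using \eqref{eq:artin} and then Lemma \ref{lem:digits}~(2) for $u_c,\dots,u_1$, we get
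\[
\sum_{\fq\in Q}\ell_\fq(u_1,\dots,u_c)\,w(\fq)\leq e_k(R_c)\leq e_{k+c}(L)\prod_{i=1}^c(s_i+1).
\]
As $k+c=D+1$, the proposition follows from \eqref{eq:upper}.
\end{proof}

\section{Bounding arithmetic likely intersections with multiplicities}\label{sec:LIB}

In this section, $S=\OK[X_1,\dots,X_n]$, and we regard $\Gn$ as an open subscheme of $\Spec S$. We prove Theorem \ref{thm:mainintro} in the following more precise form.

\begin{thm}\label{thm:main}
Fix an integral closed subscheme $\cV\subseteq\Gn$ of dimension $d$ dominating $\Spec\OK$. There is a constant $C=C(n,K,\cV)$ such that, for every flat subgroup scheme $\cH\subsetneq\Gn$ and every $k\in\{0,\dots,d-1\}$,
\begin{equation}\label{eq:main}
\sum_{\dim\cZ=k}\mult(\cZ)\deg(\cZ_\red)\log N(\cZ)\leq C\,\cC(\cH)^{d-k},
\end{equation}
where $\cZ$ ranges over the $k$-dimensional vertical irreducible components of $\cV\cap\cH$.
\end{thm}

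A vertical component is a proper closed subset of $\cV$, so its dimension is less than $d$. Since $\cC(\cH)\geq1$, summing \eqref{eq:main} over $k$ gives Theorem \ref{thm:mainintro}, and with it Theorem \ref{thm:CD}.

\subsection{Reduction to a complete intersection}

Let $T=(T_0,\dots,T_n)$ be new variables. By the \emph{$T$-coefficients} of $F\in S[T]$, we mean its coefficients as a polynomial in $T$; they are elements of $S$. The condition $F\in B(s)$ refers to $F$ as a polynomial over $\OK$ in all the variables.

\begin{lem}\label{lem:generic}
Let $J\subseteq S$ be an ideal and let $Q$ be a set of vertical minimal primes of $J$, all of height $c$. For $i=1,\dots,c$, let $F_i\in S[T]$ be an element of $B(s_i)$ whose $T$-coefficients lie in $J$. Suppose that, for each $i$, every prime of $S$ that contains the $T$-coefficients of $F_i$ and is contained in a member of $Q$ has height at least $i$. Then
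\[
\sum_{\fq\in Q}\ell_\fq(J)\,w(\fq)\leq(n+1)(c+1)[K:\mathbb{Q}]\prod_{i=1}^c(s_i+1).
\]
\end{lem}

\begin{proof}
Take $c$ disjoint copies $T^{(1)},\dots,T^{(c)}$ of $T$, and set
\[
S_i=S[T^{(1)},\dots,T^{(i)}],\qquad P=S_c,\qquad u_i=F_i(T^{(i)})\in JP.
\]
Let $\fq\in Q$. We claim that the prime $\fq P$, which has height $c$, is minimal over $(u_1,\dots,u_c)$. Let $\fr$ be a prime with $(u_1,\dots,u_c)\subseteq\fr\subseteq\fq P$, and set $\fr_i=\fr\cap S_i$, so that $\fr_0\subseteq\fq$ and $\fr_c=\fr$. It is enough to show that $\hgt\fr_i\geq i$ for all $i$. We use induction, the case $i=0$ being trivial. If $\fr_i$ strictly contains the prime $\fr_{i-1}S_i$, then $\hgt\fr_i>\hgt\fr_{i-1}\geq i-1$. Otherwise $u_i\in\fr_{i-1}S_i$, so the $T$-coefficients of $F_i$ lie in $\fr_{i-1}\cap S=\fr_0$. The hypothesis then gives $\hgt\fr_i\geq\hgt\fr_0S_i=\hgt\fr_0\geq i$. This proves the claim.

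By (F4) and the inclusion $(u_1,\dots,u_c)\subseteq JP$, we have
\[
\ell_\fq(J)\,w(\fq)=\ell_{\fq P}(JP)\,w(\fq P)\leq\ell_{\fq P}(u_1,\dots,u_c)\,w(\fq P).
\]
Now apply Proposition \ref{prop:ci} to the primes $\fq P$, with $D=n+c(n+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

Let $I=(g_1,\dots,g_r)\subseteq S$ be the generic point of $\cV$. By (F2), it has height $b=n+1-d$. Set
\[
G=\sum_{j=1}^rg_jT_0^j
\]
and fix $s\in\mathbb{N}$ with $G\in B(s)$. These choices depend only on $\cV$.

For $M\in\mathbb{N}$ and $A\subseteq\{-M,\dots,M\}^n$, we pack the equations of $\cV\cap\cH_A$ into the single polynomial
\[
F_{A,M}=G+(X_1\cdots X_nT_1\cdots T_n)^M\sum_{a\in A}(X^a-1)\,T_1^{a_1}\cdots T_n^{a_n}\in S[T].
\]
Apart from zeros, its $T$-coefficients are the $g_j$ and the $(X_1\cdots X_n)^M(X^a-1)$, so they define the subscheme $\cV\cap\cH_A$ of $\Gn$. The difference $F_{A,M}-G$ has degree at most $4nM$ and norm at most $2(2M+1)^n\leq2^{4nM}$. Hence
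\begin{equation}\label{eq:size}
F_{A,M}\in B(s+4nM).
\end{equation}

Now take $M=\cC(\cH)\geq1$ and choose $A$ as above with $\cH=\cH_A$. Let $J$ be the kernel of the map from $S$ to the coordinate ring of $\cV\cap\cH$, so that $\cV\cap\cH$ is the open subscheme of $\Spec S/J$ where $X_1\cdots X_n$ is invertible. Let $Q$ be the set of generic points of the components $\cZ$ in \eqref{eq:main}. These are vertical minimal primes of $J$, of height $c=n+1-k$ by (F2). By definition, the left-hand side of \eqref{eq:main} equals $\sum_{\fq\in Q}\ell_\fq(J)w(\fq)$.

We apply Lemma \ref{lem:generic} with
\[
F_1=\cdots=F_b=G,\qquad F_{b+1}=\cdots=F_c=F_{A,M}.
\]
To check its hypothesis, consider a prime contained in some $\fq\in Q$; like $\fq$, it is a point of $\Gn$. If it contains the $T$-coefficients of $G$, then it contains $I$ and has height at least $b$. If it contains those of $F_{A,M}$, then it is a point of $\cV\cap\cH$, so it equals $\fq$ by minimality and has height $c$.

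Since $c-b=d-k$ and $c\leq n+1$, the lemma and \eqref{eq:size} yield
\begin{align*}
\sum_{\fq\in Q}\ell_\fq(J)\,w(\fq)&\leq(n+1)(c+1)[K:\mathbb{Q}]\,(s+1)^b(s+4nM+1)^{d-k}\\
&\leq(n+1)(n+2)[K:\mathbb{Q}]\,(s+4n+1)^{n+1}M^{d-k}.
\end{align*}
This is \eqref{eq:main}. \qed

\subsection{Application to two multiplicative relations}

The same argument can take into account that the equations of $\cH$ have different sizes.

\begin{thm}\label{thm:two}
In the situation of Theorem \ref{thm:main}, assume that $d=2$ and that the generic fiber $\cV_K$ lies in no proper algebraic subgroup of $\mathbb{G}^n_{m,K}$. There is a constant $C=C(n,K,\cV)$ such that, for all non-zero $a,a'\in\mathbb{Z}^n$,
\[
\sum_{\cZ}\mult(\cZ)\deg(\cZ_\red)\log N(\cZ)\leq C\,\|a\|_\infty\|a'\|_\infty,
\]
where $\cZ$ ranges over the vertical irreducible components of $\cV\cap\cH_{\{a,a'\}}$.
\end{thm}

\begin{proof}
We may assume that $M=\|a\|_\infty\leq M'=\|a'\|_\infty$. For $k\in\{0,1\}$, define $J$ and $Q$ as in Section \ref{subsec:proof} with $\cH=\cH_{\{a,a'\}}$. Now $b=n-1$ and $c\in\{n,n+1\}$. We apply Lemma \ref{lem:generic} to the first $c$ of the polynomials
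\[
F_1=\cdots=F_{n-1}=G,\qquad F_n=F_{\{a\},M},\qquad F_{n+1}=F_{\{a,a'\},M'}.
\]
For $i\neq n$, its hypothesis is checked as before. For $i=n$, note that $\cV\not\subseteq\cH_{\{a\}}$. Every point of $\cV\cap\cH_{\{a\}}$ is therefore a prime that strictly contains $I$, and so has height at least $n$. By \eqref{eq:size}, the components of dimension $1$ contribute $O(M)$ and those of dimension $0$ contribute $O(MM')$, with constants depending only on $n$, $K$, and $\cV$.
\end{proof}

\begin{rmk}
By Maurin's theorem \cite[Th\'eor\`eme 1.2]{Mau}, only finitely many points of the curve $\cV_K$ in Theorem \ref{thm:two} lie in an algebraic subgroup of codimension at least $2$. If $a$ and $a'$ are linearly independent, then every non-vertical component of $\cV\cap\cH_{\{a,a'\}}$ is the closure of one of these points, as observed in \cite{CD}. Together with Theorem \ref{thm:two}, this gives \cite[Theorem 1.2]{CD}, now with multiplicities.
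\end{rmk}

\end{document}
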